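\documentclass{amsart}
\usepackage{amsthm, amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\dive}{div}
\def\vac{|0\rangle}
\def\Uch{U^{\mathrm{ch}}(E)}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Charge, parity and the chiral de Rham complex]
{Charge, parity and the chiral de Rham complex of a generalized
Calabi-Yau manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heluani and Zabzine on the $N=2$
superconformal structure attached to a generalized Calabi-Yau manifold.
The operator products of the cubic supercurrent are deduced from a parity
argument instead of being expanded. The proof allows type jumps and a
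twisting three-form.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{MSV} Malikov, Schechtman and Vaintrob constructed the chiral de
Rham complex and found an $N=2$ superconformal structure on it in the
Calabi-Yau case. Smooth versions of this result followed in \cite{BHS} and
\cite{H}. In \cite[Thm.~5.5]{HZ} Heluani and Zabzine extended it to all
generalized Calabi-Yau manifolds $M$. They wrote down a current $J$ and a
supercurrent $H$, determined the action of $H$ on the generating fields,
and showed that $J$ and $H$ generate an $N=2$ algebra of central charge
$3\dim_{\mathbb R}M$.

The difficulty comes from the points where the type of the generalized
complex structure jumps. The Darboux theorem does not apply there, so $H$
has to be written in a general frame, where it has cubic terms with
non-constant coefficients. The proof in \cite{HZ} expands the bracket of
$H$ with a frame element and cancels the resulting terms, using Jacobi and
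divergence identities for the structure functions. The related embeddings
of \cite{HZ2} and \cite{AAG} also rest on long computations in frames.

The purpose of this article is to prove the full theorem without that
expansion. Let $S$ be the odd derivation of the chiral de Rham complex,
write $J=\sqrt{-1}\,j$, and call the eigenvalues of $j_{(0)}$ charges. We
\emph{define} $H=-j_{(0)}Sj$. Integrability implies that $Sj$ has only
charges $\pm1$, and hence that $S-H_{(0)}$ preserves charge. But this
operator is odd, and parity is charge modulo $2$. Therefore
\[ H_{(0)}=S. \]
The theorem follows formally from this identity and one trace computation,
which identifies $H_{(1)}$ with the divergence. The cubic formula for $H$
is derived only to show that our field is the one in \cite{HZ}.

Several ingredients are known. Decoupling free fermions by subtracting
bilinears from currents goes back to \cite{KT} and \cite{GS}. That a
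supercurrent with charges $\pm1$ leads from $N=1$ to $N=2$ is an argument
of \cite{BDFM}; see \cite{Ge} and \cite{CSY} for the role of this
condition in the case of Manin triples and pairs. Its classical form is
the description of generalized complex structures in \cite{Gr}. In
\cite{BDFM} and \cite{CSY} one starts from an $N=1$ superconformal vector.
Here the existence of such a vector is the hard part, and the parity
argument is what supplies it. From \cite{HZ} we keep the current $J$, its
gluing, and the idea of reading $H$ off the bracket of $J$ with itself. No
result of \cite{HZ} is assumed.

Sections \ref{sec:va}, \ref{sec:geom} and \ref{sec:sheaf} contain the
background on vertex algebras, on generalized Calabi-Yau manifolds and on
the chiral de Rham complex. In section \ref{sec:main} we construct $J$ and
$H$, prove that $H_{(0)}=S$, state the main result (Theorem
\ref{thm:main}) and deduce the topological twist. The Appendix completes
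the proofs.

\section{Preliminaries on vertex algebras}\label{sec:va}
\subsection{Vertex superalgebras}
We follow \cite{K}. In a vertex superalgebra with translation operator $T$
we write $ab=a_{(-1)}b$ and
$[a_\lambda b]=\sum_{n\ge0}\lambda^n a_{(n)}b/n!$. Brackets of operators
are supercommutators, and repeated indices are summed. Besides
$(Ta)_{(n)}=[T,a_{(n)}]=-na_{(n-1)}$, we use skew-symmetry, the commutator
formula, the Wick formula, quasi-commutativity and quasi-associativity:
\begin{align}
[b_\lambda a]&=-(-1)^{ab}[a_{-\lambda-T}b],\label{eq:skew}\\
[a_{(m)},b_{(n)}]&=\sum_{k\ge0}\tbinom{m}{k}(a_{(k)}b)_{(m+n-k)},
 \label{eq:comm}\\
[a_\lambda bc]&=[a_\lambda b]c+(-1)^{ab}b[a_\lambda c]
 +\int_0^\lambda[[a_\lambda b]_\nu c]\,d\nu,\label{eq:wick}\\
ab-(-1)^{ab}ba&=\int_{-T}^0[a_\lambda b]\,d\lambda,\label{eq:qc}\\
(ab)c-a(bc)&=\sum_{k\ge0}\bigl(a_{(-k-2)}b_{(k)}c
 +(-1)^{ab}b_{(-k-2)}a_{(k)}c\bigr).\label{eq:qa}
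\end{align}
A \emph{derivation} is an operator $D$ with $[D,a_{(n)}]=(Da)_{(n)}$ for
all $a$ and $n$. Derivations kill the vacuum, commute with $T$ and form a
Lie superalgebra. Every zero mode $a_{(0)}$ is a derivation.

\subsection{SUSY vertex algebras}
An $N_K=1$ SUSY vertex algebra \cite{HK} is the same thing as a vertex
superalgebra with an odd derivation $S$ such that $S^2=T$. Its
$\Lambda$-bracket is
\[ [a_\Lambda b]=[Sa_\lambda b]+\chi[a_\lambda b], \]
where $\chi$ is an odd variable.

\begin{defn}
An even vector $J$ and an odd vector $H$ \emph{generate an $N=2$ algebra of
central charge $c$} if
\begin{gather*}
[J_\Lambda J]=-\bigl(H+\tfrac c3\lambda\chi\bigr),\qquad
[H_\Lambda J]=(2T+2\lambda+\chi S)J,\\
[H_\Lambda H]=(2T+3\lambda+\chi S)H+\tfrac c3\lambda^2\chi.
\end{gather*}
\end{defn}
For $J=\sqrt{-1}\,j$ and $c=3N$, these relations have six components:
\begin{align}
[j_\lambda j]&=N\lambda, & [Sj_\lambda j]&=H,\label{eq:R1}\\
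[H_\lambda j]&=Sj, & [H_\lambda H]&=SH+N\lambda^2,\label{eq:R2}\\
[SH_\lambda j]&=2(T+\lambda)j, & [SH_\lambda H]&=(2T+3\lambda)H.
\label{eq:R3}
\end{align}

\section{Preliminaries on geometry}\label{sec:geom}
The facts recalled here without proof are in \cite{Gu}. Let $M$ have real
dimension $N$, and let $E$ be the complexification of an exact Courant
algebroid on $M$. A splitting identifies $E$ with
$(TM\oplus T^*M)\otimes\mathbb C$. For $X=v+\xi$ and $Y=w+\eta$, the
anchor is $\pi(X)=v$, and the pairing and Dorfman bracket are
\[
\langle X,Y\rangle=\tfrac12(\iota_v\eta+\iota_w\xi),\qquad
X\circ Y=[v,w]+\lie_v\eta-\iota_wd\xi+\iota_v\iota_wh,
\]
with $h$ a closed real three-form. The Courant bracket
$[X,Y]=X\circ Y-d\langle X,Y\rangle$ is skew, and
\begin{equation}\label{eq:inv}
\pi(X)\langle Y,Z\rangle=\langle X\circ Y,Z\rangle
 +\langle Y,X\circ Z\rangle .
\end{equation}
For a nowhere vanishing top form $\mu$, define $\dive_\mu X$ by
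$\lie_{\pi(X)}\mu=(\dive_\mu X)\mu$. Since
$\pi(X\circ Y)=[\pi(X),\pi(Y)]$, we have
\begin{equation}\label{eq:cocycle}
\dive_\mu(X\circ Y)=\pi(X)\dive_\mu Y-\pi(Y)\dive_\mu X .
\end{equation}

Sections of $E$ act on forms by $X\cdot{}=\iota_v+\xi\wedge{}$, with
$[X\cdot{},Y\cdot{}]=2\langle X,Y\rangle$. Put $d_h=d+h\wedge{}$ and
$\mathcal L_X=[d_h,X\cdot{}]=\lie_v+(d\xi+\iota_vh)\wedge{}$. Let
$(\alpha,\beta)=(\alpha^\top\wedge\beta)_{\mathrm{top}}$ be the Mukai
pairing, where $\top$ reverses the order of a product of one-forms.
Multiplication by a two-form is skew for this pairing, and one has
\begin{equation}\label{eq:spin}
[\mathcal L_X,Y\cdot{}]=(X\circ Y)\cdot{},\qquad
\lie_{\pi(X)}(\alpha,\beta)=(\mathcal L_X\alpha,\beta)
 +(\alpha,\mathcal L_X\beta).
\end{equation}

A generalized complex structure $\mathcal J$ splits $E=L\oplus\bar L$ into
its $\pm\sqrt{-1}$ eigenbundles. Both are isotropic of rank $N$ and closed
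under $\circ$. By a \emph{frame} we mean local frames $\{e_i\}$ of $L$ and
$\{e^i\}$ of $\bar L$ with $\langle e^i,e_k\rangle=\delta^i_k$. Members
$a,b,c$ of a frame have constant pairings, so $a\circ b=[a,b]$, and
$\langle[a,b],c\rangle$ is totally skew by \eqref{eq:inv}. We write
$[e_i,e_l]=c_{il}^ke_k$ and $[e^i,e^l]=c^{il}_ke^k$.

\begin{defn}
$M$ is \emph{generalized Calabi-Yau} if $L$ is the annihilator of a
nowhere vanishing global form $\varphi$ with $d_h\varphi=0$.
\end{defn}

Fix such a $\varphi$ and let $U^k=\wedge^k\bar L\cdot\varphi$. The linear
algebra of pure spinors says that $U^N$ is spanned by $\bar\varphi$, that
$(\varphi,U^k)=0$ for $k<N$, and that $\mu=(\varphi,\bar\varphi)$ vanishes
nowhere. We call a frame \emph{adapted} if
\[ e^1\cdots e^N\cdot\varphi=\bar\varphi . \]
Any frame becomes adapted after rescaling $e^1$ and $e_1$. Two adapted
frames differ by a matrix of determinant $1$. From now on all frames are
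adapted.

The next lemma is the well-known unimodularity of $L$ and $\bar L$
(cf.\ \cite[\S3]{HZ}, \cite{HZ2}).

\begin{lem}\label{lem:div}
Let $\tau(X)=\langle X\circ e^i,e_i\rangle$. Then $\dive_\mu X=\tau(X)$
for sections of $L$, and $\dive_\mu X=-\tau(X)$ for sections of $\bar L$.
\end{lem}
\begin{proof}
Let $X$ be a section of $L$. Both $X$ and $d_h$ kill $\varphi$, so
$\mathcal L_X\varphi=0$. By \eqref{eq:spin},
\[
\mathcal L_X\bar\varphi
=\sum_i e^1\cdots(X\circ e^i)\cdots e^N\cdot\varphi
\equiv\tau(X)\bar\varphi \pmod{U^{N-2}},
\]
and so $\lie_{\pi(X)}\mu=(\varphi,\mathcal L_X\bar\varphi)=\tau(X)\mu$.
Since $d_h\bar\varphi=0$ and $e_N\cdots e_1\cdot\bar\varphi=2^N\varphi$,
we may exchange $L$ and $\bar L$. For a section $X$ of $\bar L$ this gives
$\dive_\mu X=\langle X\circ e_i,e^i\rangle=-\tau(X)$.
\end{proof}

\section{Sheaves of vertex algebras}\label{sec:sheaf}
We use the presentation of the chiral de Rham complex $\Uch$ given in
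\cite[\S4]{H}. Regard functions $f$ as even and sections $X$ of $E$ as
odd. The $\mathbb C[S]$-module they generate, subject to $Sf=df$, is a
SUSY Lie conformal algebra with $[f_\lambda g]=[X_\lambda f]=0$ and
\begin{equation}\label{eq:gen}
[X_\lambda Y]=2\langle X,Y\rangle,\qquad
[SX_\lambda Y]=X\circ Y,\qquad [SX_\lambda f]=\pi(X)f .
\end{equation}
The sheaf $\Uch$ is the quotient of its enveloping SUSY vertex algebra by
the relations $1=\vac$, $f_{(-1)}g=fg$ and $f_{(-1)}X=fX$. Functions and
sections of $E$ embed in it.

The identities to be proved are local, so we work in a stalk $V$ of
$\Uch$. It is spanned by normally ordered monomials in the $S^nf$ and
$S^nX$. The relations are homogeneous if $f$ has \emph{degree} $0$, and
$X$ and $S$ have degree $\frac12$. Hence $V$ is graded, with
\[ \deg a_{(n)}b=\deg a+\deg b-n-1 . \]
It vanishes in negative degrees. It consists of functions in degree $0$
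and of sections of $E$ in degree $\frac12$.

By \eqref{eq:comm}, $f_{(-1)}$ commutes with every $X_{(-1)}$, and the
modes $a_{(-1)}$ of the members of a frame anticommute with one another.
The first fact and \eqref{eq:qa} give
\begin{equation}\label{eq:move}
(fX)Y=f(XY)+2(Tf)\langle X,Y\rangle,\qquad f(XY)=X(fY).
\end{equation}

\section{\texorpdfstring{$N=2$}{N=2} supersymmetry}\label{sec:main}
Throughout this section $M$ is generalized Calabi-Yau and
$\mu=(\varphi,\bar\varphi)$.

\begin{lem}\label{lem:j}
The expression $j=\frac12e^ie_i$ is the same in all adapted frames. Hence
$j$ and $J=\sqrt{-1}\,j$ are global sections of $\Uch$.
\end{lem}
\begin{proof}
Let $\tilde e_i=\rho_i^ke_k$ and $\tilde e^i=\sigma^i_ke^k$, with
$\rho=\sigma^{-1}$ and $\det\sigma=1$. By \eqref{eq:move},
\[
\tilde e^i\tilde e_i=e^k(\sigma^i_k\tilde e_i)+2(T\sigma^i_k)\rho^k_i
=e^ke_k+2T(\det\sigma)=e^ke_k .
\]
The middle step is Jacobi's formula for the derivation $T$ of the
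commutative associative algebra generated by the $T^nf$.
\end{proof}

We write $j_n=j_{(n)}$. The Wick formula gives $[f_\lambda j]=0$,
$[{e_k}_\lambda j]=e_k$ and $[{e^k}_\lambda j]=-e^k$. By skew-symmetry and
the Wick formula once more,
\begin{equation}\label{eq:j}
[j_\lambda f]=0,\qquad [j_\lambda e_k]=-e_k,\qquad
[j_\lambda e^k]=e^k,\qquad [j_\lambda j]=N\lambda .
\end{equation}
Thus the derivation $j_0$ acts on sections of $E$ as
$\sqrt{-1}\,\mathcal J$. We call its eigenvalues on $V$ \emph{charges}.
Define the global section
\begin{equation}\label{eq:H}
H=-j_0Sj .
\end{equation}
It is odd, of degree $\frac32$. The following proposition is the key step.

\begin{prop}\label{prop:key}\hfill
\begin{enumerate}
\item The operator $j_0$ is diagonalizable on $V$ with integer
eigenvalues, and a vector of charge $q$ has parity $q$ modulo $2$.
\item Let $p_q$ be the projection onto charge $q$. Then $Se_k$ has only
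charges $0$ and $-2$, $Se^k$ has only charges $0$ and $2$, and
\begin{equation}\label{eq:p}
p_{-2}Se_k=-\tfrac14c^{il}_k(e_ie_l),\qquad
p_2Se^k=-\tfrac14c_{il}^k(e^ie^l).
\end{equation}
\item We have $j_0H=-Sj$ and $H_{(0)}=S$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $a_\alpha$ run over the $2N$ members of a frame, and let
$a^\alpha$ be the dual basis of $E$. For a section $X$ of $E$ put
\[
B(X)=\tfrac14(X\circ a_\alpha)a^\alpha
=\tfrac14(X\circ e_i)e^i+\tfrac14(X\circ e^i)e_i .
\]
For a member $b$ of the frame, \eqref{eq:gen}, \eqref{eq:wick} and
\eqref{eq:inv} give
\[
[b_\lambda B(X)]=\tfrac12\langle b,X\circ a_\alpha\rangle a^\alpha
-\tfrac12\langle b,a^\alpha\rangle X\circ a_\alpha
=-X\circ b=[b_\lambda SX].
\]
So $SX-B(X)$ has zero bracket with the frame, hence with $j$, and it has
charge $0$. As a vertex algebra, $V$ is generated by the functions and the
vectors $SX-B(X)$, which are even of charge $0$, together with the frame,
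whose members are odd of charge $\pm1$. Since $j_0$ is a derivation, (1)
follows.

(2) We have just seen that $p_qSe_k=p_qB(e_k)$ for $q\neq0$. As $L$ is
involutive, $(e_k\circ e_i)e^i$ has charge $0$. The only part of $B(e_k)$
of non-zero charge thus comes from the $L$-component of $e_k\circ e^i$,
which is $c^{il}_ke_l$. That part is
$\frac14(c^{il}_ke_l)e_i=-\frac14c^{il}_k(e_ie_l)$. For $e^k$, exchange
$L$ and $\bar L$.

(3) By (2), the vector $2Sj=(Se^i)e_i-e^i(Se_i)$ has only charges $\pm1$.
Hence $j_0H=-j_0^2Sj=-Sj$. Since $j_0$ and $S$ are derivations,
\[
[j_0,H_{(0)}]=(j_0H)_{(0)}=-(Sj)_{(0)}=-[S,j_0]=[j_0,S].
\]
So $S-H_{(0)}$ preserves charge, and by (1) it preserves parity. It is an
odd operator, so it is zero.
\end{proof}

The next lemma shows that $H$ is the field of \cite[Lem.~5.3]{HZ}. The
lemma and the theorem after it are proved in the Appendix.

\begin{lem}\label{lem:H}
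We have $[J_\Lambda J]=-(H+N\lambda\chi)$, and
\begin{equation}\label{eq:explicit}
H=\tfrac12\bigl(e^iSe_i+e_iSe^i\bigr)
+\tfrac14\Bigl(e^i\bigl(e^l[e_i,e_l]\bigr)
+e_i\bigl(e_l[e^i,e^l]\bigr)\Bigr)
-\tfrac{\sqrt{-1}}2\,T\mathcal J[e^i,e_i].
\end{equation}
\end{lem}

\begin{thm}[{\cite[Thm.~5.5]{HZ}}]\label{thm:main}
On a generalized Calabi-Yau manifold $M$, the global sections $J$ and $H$
of $\Uch$ have the following properties.
\begin{enumerate}
\item $[H_\Lambda f]=(2T+\chi S)f$ for every function $f$.
\item $[H_\Lambda X]=(2T+\lambda+\chi S)X+\lambda\chi\dive_\mu X$ for
every section $X$ of $E$.
\item $J$ and $H$ generate an $N=2$ algebra of central charge
$3\dim_{\mathbb R}M$.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite{HZ} the frame and the volume form are normalized by
$\dive_\mu e_k=-c^i_{ki}$ and $\dive_\mu e^k=-c^{ki}_i$. These are the
identities of Lemma \ref{lem:div} for the members of the frame. They imply
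that lemma in full, because both of its sides obey the rule
$\delta(fX)=f\delta(X)+\pi(X)f$. Our local arguments use adaptedness only
through Lemma \ref{lem:div}, so they apply to every frame and volume form
normalized in this way.
\end{rem}

\subsection{Topological twist}
The charge grading also gives the second result of \cite{HZ}, by the
homotopy argument of \cite{MSV}. The operator $S=H_{(0)}$ has components
of charge $\pm1$ only. The BRST operator
$Q=\frac12(H_{(0)}-(Sj)_{(0)})$ is the component of charge $1$. It squares
to zero because $S^2=T$ has charge $0$. We identify $\bar L$ with $L^*$ by
$2\langle\,,\rangle$, and write $d_L$ for the Lie algebroid differential
of $L$. Recall from \cite{Gu} that $\alpha\mapsto\alpha\cdot\varphi$
identifies $(\wedge^\bullet L^*,d_L)$ with $(U^\bullet,\bar\partial)$.

\begin{thm}[{\cite[Thm.~5.10]{HZ}}]
The normally ordered product defines an injective quasi-isomorphism
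$(\wedge^\bullet L^*,d_L)\hookrightarrow(\Uch,Q)$.
\end{thm}
\begin{proof}
Functions and sections of $\bar L$ generate a commutative vertex
subalgebra, so the map is well defined and multiplicative. It is injective
because the $(e_k)_{(0)}$ act on it as contractions. The frame of $L^*$
dual to $\{e_k\}$ is $\epsilon^k=\frac12e^k$. From $Sf=df$ and
\eqref{eq:p} we get $Qf=(\pi(e_k)f)\epsilon^k$ and
$Q\epsilon^k=-\frac12c^k_{il}\epsilon^i\epsilon^l$, so $Q$ restricts to
$d_L$.

Let $W=\deg-\frac12j_0$. Its eigenvalue is $0$ on functions and on
$\bar L$, $1$ on $L$, and $2,1,0$ on $p_{-2}SX,\ p_0SX,\ p_2SX$. It is
additive under normally ordered products, and $T$ raises it by $1$. Since
$p_2SX=p_2B(X)$ lies in $\wedge^2L^*$, the eigenvalues of $W$ are
non-negative and its kernel is $\wedge^\bullet L^*$.

By \eqref{eq:comm} and $(SH)_{(0)}=2T$, the operator
$\frac12(SH)_{(1)}-\deg$ is a derivation. By Theorem \ref{thm:main} it
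kills $f$, $X$ and $H$, hence also $SX=H_{(0)}X$, so it vanishes. Equation
\eqref{eq:K} below gives $QH=\frac12(SH+Tj)$, and therefore
$[Q,H_{(1)}]=W$. The component $G$ of $H_{(1)}$ of charge $-1$ commutes
with $W$ and satisfies $[Q,G]=W$. Thus $G/W$ contracts the part where
$W>0$.
\end{proof}

\section{Concluding remarks}
The proof separates the roles of the hypotheses. The involutivity of $L$
and $\bar L$ gives $H_{(0)}=S$, \eqref{eq:R1} and \eqref{eq:R2}. These
hold locally for every generalized complex structure and every frame. The
existence of $\varphi$ makes $j$ global. In Theorem \ref{thm:main}, the
equation $d_h\varphi=0$ is used only to identify $H_{(1)}$ with a
divergence.

The parity argument needs every fermion to be charged. It therefore does
not apply as it stands to the embeddings of \cite{HZ2} and \cite{AAG},
whose currents involve only a subbundle of $E$.

\appendix
\section{Proofs of the main results}
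We use the odd derivation $K=[j_0,S]=-(Sj)_{(0)}$. Up to a scalar, it is
the second supersymmetry in the $N_K=2$ formalism of \cite{HK}. It
satisfies
\begin{equation}\label{eq:K}
Kj=-H,\qquad KS=-SK,\qquad KH=Tj .
\end{equation}
The first identity is \eqref{eq:H}, since $j_0j=0$. The second is
$[j_0,S^2]=0$. For the third, note that $[j_0,K]=H_{(0)}=S$. Hence
$0=[j_0,KS+SK]=2T+2K^2$, and $KH=-K^2j=Tj$.

\begin{proof}[Proof of Lemma \ref{lem:H}]
For degree reasons $[j_\lambda Sj]=-H+\lambda u$ for some $u\in V$. By
skew-symmetry $[Sj_\lambda j]=H+(\lambda+T)u$. The sum of these two
brackets is $S[j_\lambda j]=0$, so $u=0$. Together with \eqref{eq:j} this
proves \eqref{eq:R1}, which is the first claim.

For the second, \eqref{eq:K} and \eqref{eq:qc} give
\[
2H=-K(e^ke_k)=e^k(Ke_k)-e_k(Ke^k)-T\bigl((Ke^k)_{(0)}e_k\bigr),
\]
since $(Ke^k)_{(n)}e_k$ has negative degree for $n\geq1$. By Proposition
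\ref{prop:key}(2),
\begin{align*}
Ke_k&=(j_0+1)Se_k=Se_k+\tfrac12c^{il}_k(e_ie_l),\\
-Ke^k&=(1-j_0)Se^k=Se^k+\tfrac12c_{il}^k(e^ie^l).
\end{align*}
The $(-1)$-modes of functions and frame members supercommute, so
$e^k\bigl(c^{il}_k(e_ie_l)\bigr)=e_i\bigl(e_l[e^i,e^l]\bigr)$, and
likewise with $L$ and $\bar L$ exchanged. Finally, applying $j_0$ to
$(Se^k)_{(0)}e_k=[e^k,e_k]$ gives
$(Ke^k)_{(0)}e_k=\sqrt{-1}\,\mathcal J[e^k,e_k]$. Substituting these
yields \eqref{eq:explicit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $H_{(0)}=S$ and $S$ is a derivation,
\[ (SH)_{(0)}=2T,\qquad (SH)_{(1)}=SH_{(1)}+H_{(1)}S . \]
For degree reasons $H_{(1)}f=0$, and the modes $H_{(n)}$ and $(SH)_{(n)}$
with $n\ge2$ kill $f$ and $X$. So (1) and (2) amount to
\begin{equation}\label{eq:three}
H_{(1)}X=\dive_\mu X,\qquad (SH)_{(1)}f=0,\qquad (SH)_{(1)}X=X .
\end{equation}

By the Wick formula, $[SX_\lambda j]$ is linear in $\lambda$, with
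coefficient $\langle X\circ e^i,e_i\rangle$. Hence $j_1SX=\tau(X)$ by
skew-symmetry. Now \eqref{eq:H} gives $H_{(1)}=-[j_0,[S,j_1]]$. As $j_1$
kills sections of $E$ and $j_0$ kills functions,
\[ H_{(1)}X=-j_1Sj_0X=-\tau(j_0X)=\dive_\mu X \]
by Lemma \ref{lem:div}. In particular $(SH)_{(1)}f=\dive_\mu(df)=0$.

Next, \eqref{eq:comm} and $H_{(0)}SX=TX$ give
\[ [H_{(1)},(SX)_{(0)}]=(H_{(1)}SX-X)_{(0)} . \]
The vector $H_{(1)}SX$ has degree $\frac12$, so it is a section of $E$.
Apply both sides to a section $Y$ and use \eqref{eq:cocycle}:
\[
2\langle H_{(1)}SX-X,Y\rangle
=\dive_\mu(X\circ Y)-\pi(X)\dive_\mu Y
=-2\langle d\dive_\mu X,Y\rangle .
\]
Thus $H_{(1)}SX=X-SH_{(1)}X$. This is the last identity in
\eqref{eq:three}, and (1) and (2) are proved.

For (3) we already have \eqref{eq:R1}. Applying $j_0$ to
$[j_\lambda Sj]=-H$ gives $[j_\lambda H]=-Sj$, that is,
$[H_\lambda j]=Sj$. Applying $K$ to $[j_\lambda H]=-Sj$ and using
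\eqref{eq:K} gives
\[ -[H_\lambda H]+[j_\lambda Tj]=-SH . \]
Since $[j_\lambda Tj]=N\lambda^2$, this proves \eqref{eq:R2}.

By (2) we have $[SH_\lambda X]=(2T+\lambda)X$, so the Wick formula gives
\[
[SH_\lambda j]=2(T+\lambda)j+N\int_0^\lambda(\lambda-2\nu)\,d\nu
=2(T+\lambda)j .
\]
Apply $K$ to this identity. By \eqref{eq:K} we have $KSH=-TSj$, so
$[KSH_\lambda j]=\lambda H$, and we obtain
\[ \lambda H-[SH_\lambda H]=-2(T+\lambda)H . \]
This proves \eqref{eq:R3} and the theorem.
\end{proof}

\end{document}
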